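# Bosons in cigar-shaped traps: hydrostatics is accurate to order 1/N, up to logarithms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We bound the error of the Bethe-ansatz hydrostatic description of a trapped one-dimensional δ-interacting Bose gas at zero temperature. For $N$ atoms in a harmonic trap, the exact and hydrostatic energies differ by at most $C(1+\eta)N\hbar\omega_z\ln^4(N+2)$. Here $\eta$ governs the crossover from the Tonks-Girardeau to the Thomas-Fermi regime, and $C$ is universal. The relative error is thus $1/N$, up to logarithms, throughout the crossover. The same holds in symmetric single-well traps with bounded force, smooth or not. The main tool is a local Pauli principle for rapidities.

---

One-dimensional Bose gases are among the few strongly correlated systems in which measurements can be compared with an exact theory. The homogeneous gas is solved by the Bethe ansatz [1,2], but a longitudinal trap destroys this solution. Dunjko, Lorent and Olshanii [3] inserted the exact equation of state into the hydrostatic equation and obtained density profiles for all couplings. Their scheme underlies the analysis of the Tonks-Girardeau experiment [4]. It has been extended to collective modes, finite temperature and dynamics [5].

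Much less is known about its accuracy. Lieb, Seiringer and Yngvason [6] proved that it becomes exact as $N\to\infty$ by dividing the trap into boxes. In the crossover, each wall costs an energy of order $N\hbar\omega_z$. With $m$ boxes, the variation of the potential costs a fraction of at least order $m^{-2}$ of the total energy. Such a division therefore stalls at a relative error $N^{-2/3}$. Gradient corrections have been studied by response theory [7], but without a bound on the remainder.

The goal of this paper is to reduce the error to the cost of a *single* wall, up to logarithms. We slice the potential horizontally and pair each slice with its own conserved charge. In a single well each slice needs only two cuts, and the errors of the slices are averaged rather than added.

We use units $\hbar=2m=1$. The Hamiltonian is
$$H=H_0+\sum_jV(x_j),\qquad H_0=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\tag{1}$$
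where $c=2/|a_{\rm 1D}|>0$ is fixed by the transverse confinement [8]. Its ground-state energy is $E_N$ and its ground-state density is $n_N(x)$.

Let $P_b(k)=b/[\pi(b^2+k^2)]$ and $Kg=P_c*g$. A homogeneous gas with chemical potential $t>0$ fills a sea of rapidities $|k|\le q_t$. Let $Z_t$ vanish outside the sea and solve $(1-K)Z_t=1$ inside. The density, energy density and pressure are [1,2]
$$n(t)=\int Z_t\frac{dk}{2\pi},\qquad e(t)=\int k^2Z_t\frac{dk}{2\pi},\qquad p(t)=tn-e=\int_0^tn .$$
All three vanish for $t\le0$. The hydrostatic profile of Ref. [3] is $n(\mu-V(x))$, with $\mu$ fixed by normalization to $N$. Its energy is
$$E_{\rm hyd}=\mu N-\int p(\mu-V(x))\,dx .\tag{2}$$

We assume that $V$ is continuous, even and nondecreasing in $|x|$, with $V(0)=0$ and $V\to\infty$. The cloud radius $R$ is the first positive solution of $V(R)=\mu$. We also assume that $V$ is Lipschitz on $[0,4R]$ with $V'\le\alpha\mu/R$. For the harmonic trap $\alpha=8$. Constants $C$, and those implied by $\lesssim$ and $\asymp$, depend only on $\alpha$. We write
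$$q=q_\mu,\qquad \kappa=1+q/c,\qquad L=\ln(N+2).$$

Our main result is that, *for all $N\ge1$ and $c>0$,*
$$-C\kappa^3\mu L\;\le\;E_N-E_{\rm hyd}\;\le\;C\kappa^3\mu L^4 .\tag{3}$$
Since $E_{\rm hyd}\asymp N\mu$, the relative error is at most $C\kappa^3L^4/N$. For $V=\omega_z^2x^2/4$ the governing parameter of Ref. [3] is $\eta=(3N\omega_z/4c^2)^{2/3}$, and (3) becomes
$$-C(1+\eta)N\hbar\omega_zL\;\le\;E_N-E_{\rm hyd}\;\le\;C(1+\eta)N\hbar\omega_zL^4 .\tag{4}$$
In the same trap, for every $h$ with $|h(u)|\le1+u^2$ and $|h'(u)|\le2+2|u|$, we will deduce
$$\frac1N\left|\int h(x/R)\,[n_N(x)-n(\mu-V(x))]\,dx\right|\le\frac{C(1+\eta)^{5/4}L^2}{\sqrt N},\tag{5}$$
provided the right side is at most one.

We begin with the equation of state. Let $\varepsilon_t$ be supported on the sea and solve $(1-K)\varepsilon_t=t-k^2$ there. It is minus the dressed energy, and it vanishes at $\pm q_t$ [2]. Differentiation therefore gives $\partial_t\varepsilon_t=Z_t$, and shows that $w=-\partial_k\varepsilon_t$ solves $(1-K)w=2k$ on the sea.

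The restriction of $K$ to the sea preserves nonnegative functions, nonnegative even functions decreasing in $|k|$, and odd functions that are nonnegative for $k>0$. Its Neumann series then shows that $Z_t$ is even and decreasing in $|k|$, and that $2k\le w\le2q_tZ_t$ for $0\le k\le q_t$.

Put $\kappa_t=1+q_t/c$. The $m$-th power of the restricted operator has norm at most $2q_t/(\pi mc)$ on bounded functions. Taking $m=\lceil2q_t/c\rceil$ gives $1\le Z_t\le3\kappa_t$ on the sea. The function $g=(q_t^2-k^2)_+^{1/2}$ obeys
$$Kg={\rm Re}\,[q_t^2-(k+ic)^2]^{1/2}-c\ge g-c,$$
so $Z_t\ge g/c$. Next, $tn\ge e\gtrsim n^3/\kappa_t^2$, while $t-q_t^2=-K\varepsilon_t(q_t)\le0$. Finally, $dn/dq_t=Z_t(q_t)^2/\pi$ and $dt/dq_t=w(q_t)/Z_t(q_t)$. Together these give
$$n(t)\asymp\kappa_tq_t,\qquad t\asymp q_t^2,\qquad n'(t)\lesssim\kappa_t^3/\sqrt t .\tag{6}$$

Two functions, defined for all real $k$, will be central:
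$$f_t=(1-K)Z_t\le1,\qquad \Phi_t=\int_0^tf_{t'}\,dt'=(1-K)\varepsilon_t\ge t-k^2 .\tag{7}$$
Both inequalities are equalities on the sea. Outside it, $f_t$ is negative and $\Phi_t=-K\varepsilon_t$ increases with $|k|$, which proves (7). We also have $|\Phi_\mu|\lesssim\kappa\mu$ and $|\Phi_\mu'|\lesssim\kappa q$.

Because $V\le\mu/2$ for $|x|\le R/2\alpha$, Eq. (6) gives $N\asymp\kappa qR$ and $E_{\rm hyd}\asymp N\mu$. In the harmonic trap it follows that $N\omega_z\asymp\kappa\mu$ and $1+\eta\asymp\kappa^2$. Thus (3) implies (4).

For $j\le N$ atoms in a hard-wall box of length $R$, the better of the fermionized and product trial states gives
$$\langle H_0\rangle\lesssim j\,[R^{-2}+\min(N^2/R^2,\,cN/R)]\lesssim j\,(R^{-2}+\mu).\tag{8}$$
If $qR<1$, then $N\lesssim\kappa$, and (8) shows that $E_N$ and $E_{\rm hyd}$ both lie between $0$ and $C\kappa^2\mu$. So we assume $qR\ge1$ from now on.

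We now construct conserved charges of strictly finite range. Quasi-local charges were discussed in Ref. [9], and the operators $S_i$ below, with their algebra, come from Ref. [10]. For distinct complex $z_1,\dots,z_M$ consider the entire function
$$\psi_z(x)=\sum_{\sigma}\prod_{i<j}\Big(1+\frac{c}{z_{\sigma i}-z_{\sigma j}}\Big)e^{-\sum_jz_{\sigma j}x_j}.\tag{9}$$
On the ordered sector $x_1<\dots<x_M$ it is a Bethe wave function, with eigenvalue $-\sum z_m^2$. With $e_j$ the coordinate vectors, it satisfies
$$\sum_j\psi_z(x+se_j)=\Big(\sum_me^{-sz_m}\Big)\psi_z(x).\tag{10}$$
The shifted points may leave the ordered sector. To express the left side through values inside it, define
$$S_iG=G|_{x_i\leftrightarrow x_{i+1}}+c\int_0^{x_{i+1}-x_i}G(\dots,x_i+\tau,x_{i+1}-\tau,\dots)\,d\tau .$$
Direct differentiation gives $\partial_{i+1}S_i=S_i\partial_i+c$. Also $S_i\psi_z=\psi_z$, because $(\partial_{i+1}-\partial_i-c)\psi_z$ is odd under $x_i\leftrightarrow x_{i+1}$.

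Fix $j$, let $G=\psi_z(\cdot+se_j)$, and set $u_j=G$ and $u_i=S_{i-1}\cdots S_jG$ for $i>j$. For $l>j$ the operator $S_l$ fixes $G$, and operators acting on disjoint variables commute. Moving $\partial_i$ through the product therefore gives
$$(\partial_s-\partial_i)u_i=-c\sum_{l=j}^{i-1}u_l,\qquad u_i|_{s=0}=\psi_z,\qquad u_{i+1}=u_i\ \text{ at }x_i=x_{i+1}.$$

Iterating this transport equation along characteristics gives the following rule for $u_j$, for $s\ge0$. A marked atom starts at $x_j$ and moves right at unit speed for a time $s$, overtaking its neighbors. With weight $-c$ per unit time, the mark may jump to any atom lying between the starting point and the marked atom. The wave function is evaluated at the final configuration.

Summed over $j$, this rule defines an operator $T_s$ on all symmetric wave functions. It is bounded at fixed atom number, since the free motion preserves volume and the jump operator is bounded. Its essential property is that *the $j$-th term involves only the atoms in $[x_j,x_j+s]$ and keeps them in that interval.*

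For an interval $B$, let $T_s^B$ be the compression of $T_s$ to states supported in $B$. We regard it as acting on the atoms in $B$ and ignoring all others. Its $j$-th term depends on $B$ only through $B\cap[x_j,x_j+s]$. Put $T^B_{-s}=(T_s^B)^\dagger$. A real function $f(k)=\int\hat f(s)e^{isk}ds$ has *range* $r$ if $\hat f$ is supported in $[-r,r]$. For such $f$ define
$$Q_B[f]=\int\hat f(s)\,T_s^B\,ds,\qquad Q=Q_{\mathbb R}.$$

Cut $B$ at a point $y$ into $B_\pm$. Let $W=B\cap(y-r,y+r)$, with corresponding parts $W_\pm$. Then
$$Q_B-Q_{B_-}-Q_{B_+}=Q_W-Q_{W_-}-Q_{W_+}.\tag{11}$$
Indeed, terms starting in $(y-r,y)$ agree on the two sides, and all other terms cancel.

The same rule acts on a ring of length $\lambda>s$. The Bethe states there have the form (9) with $z_m=-ik_m$ and real $k_m$, and they are complete [11]. Relabeling the atoms cyclically so that $j$ comes first, Eq. (10) shows that $Q_{\rm ring}[f]$ has eigenvalues $\sum_mf(k_m)$. We take this as the definition of $Q_{\rm ring}[f]$ for functions of any range.

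Two consequences follow from the local rule. First, $Q_B[f]$ is a compression of $Q_{\rm ring}[f]$ whenever $\lambda>|B|+r$. Second, if $B$ itself is closed into a ring and $|B|\ge2r$, then $Q_{\rm ring}-Q_B$ equals the right side of (11), with $W$ the arc of length $2r$ around the junction.

The Bethe equations say that the increasing function
$$\frac1{2\pi}\Big[\lambda k+\sum_l2\arctan\frac{k-k_l}c\Big]$$
takes values at the $k_m$ that differ by nonzero integers [2]. An interval thus contains at most one more rapidity than the increment of this function across it. Applying this to the superlevel sets of $g\ge0$, whose total variation is ${\rm TV}(g)$, gives
$$Q_{\rm ring}[(1-K)g]\le\frac\lambda{2\pi}\int g+\tfrac12{\rm TV}(g).\tag{12}$$
Since $P_c\le1/\pi c$, it also gives, for $M$ atoms,
$$\|Q_{\rm ring}[f]\|\le\Big(\frac\lambda{2\pi}+\frac M{\pi c}\Big)\|f\|_1+\tfrac12{\rm TV}(f).\tag{13}$$

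We can now localize (12). Fix an even Schwartz function $\theta\ge0$ of range one and unit integral, and put $\theta_r(k)=r\theta(rk)$. Let $r_i=2^i/q$ for $0\le i\le J$, with $\ell=r_J\in[R,2R)$, so that $J+1\lesssim L$. A tilde denotes convolution with $\theta_\ell$, and $N_A$ counts the atoms in $A$. Using (6), fix $C_1\ge2$ with $q_{C_1\mu}\ge2q$.

The local Pauli principle states that, *for every finite union $A$ of bounded intervals and every $t\le C_1\mu$,*
$$Q[\tilde f_t]\le N_{A^c}+|A|\,n(t)+C\kappa\sum_{y\in\partial A}\sum_{i=0}^J\Big(1+\frac{N_{[y-r_i,\,y+r_i]}}{c\,r_i}\Big).\tag{14}$$

To prove it, write $\tilde f_t=\sum_ig_i$ with $g_0=f_t*\theta_{r_0}$ and $g_i=f_t*(\theta_{r_i}-\theta_{r_{i-1}})$. We have $\|f_t\|_1\lesssim\kappa q$ and ${\rm TV}(f_t)\lesssim\kappa$. Hence $g_i$ has range $r_i$, with $\|g_i\|_1\lesssim\kappa/r_i$ and ${\rm TV}(g_i)\lesssim\kappa$. By (13), every interval $W$ of length at most $2r_i$ satisfies
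$$\pm Q_W[g_i]\lesssim\kappa\,(1+N_W/cr_i).\tag{15}$$

For each $i$, cut the line successively at the points of $\partial A$. By (11) and (15), the errors are covered by the last term of (14). Next close each component $B$ of $A$ into a ring. If $|B|\ge2r_i$, the error is again bounded by (15). If $|B|<2r_i$, then (13) and (15) bound $Q_{\rm ring}[g_i]$ and $Q_B[g_i]$ separately.

Now sum over $i$. By (12) with $g=\tilde Z_t$, each ring contributes at most $|B|n(t)+C\kappa$. Each component $B$ of $A^c$ contributes at most $N_B$, because $\tilde f_t\le1$. For unbounded $B$ this last step follows by approximation with compactly supported states. This proves (14).

The lower bound in (3) follows, and in greater generality. Let $U\ge0$ be a continuous potential and let $\nu\le2\mu$. Suppose that $\{U<\nu\}\subset[-CR,CR]$ and that $U$ is Lipschitz on this set with $|U'|\lesssim\mu/R$. For almost every $\tau<\nu$, the set $A_\tau=\{U\le\tau\}$ is a finite union of intervals. Moreover,
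$$\sum_jU(x_j)\ge\int_0^\nu N_{A_\tau^c}\,d\tau .$$

Apply (14) with $t=\nu-\tau$ and integrate. The charges add up to $Q[\tilde\Phi_\nu]$, and the volume terms add up to $\int p(\nu-U)$. In the error term, $d\tau\sum_{y\in\partial A_\tau}$ becomes $|U'(y)|\,dy$, and
$$\int N_{[y-r,y+r]}\,dy=2rN.\tag{16}$$
The total error is therefore at most $C\kappa L(\mu/R)(R+N/c)\lesssim\kappa^3\mu L$.

By (7), $k^2+\tilde\Phi_\nu\ge\nu-C/\ell^2$. Embedding compactly supported states in a large ring gives $H_0+Q[\tilde\Phi_\nu]\ge N(\nu-C/\ell^2)$. Since $N/\ell^2\lesssim\kappa\mu$, we conclude that
$$H_0+\sum_jU(x_j)\ge\nu N-\int p(\nu-U)\,dx-C\kappa^3\mu L .\tag{17}$$
The choice $U=V$, $\nu=\mu$ is the lower bound in (3).

For the upper bound we fill each half of the trap separately, with $M=\lfloor N/2\rfloor$ or $\lceil N/2\rceil$ atoms. We may assume $M\ge1$. On $0<x_1<\dots<x_M$ take the state (9) with *complex* rapidities, $z_m=b_m-ik_m$ with $b_m>0$. Define
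$$\rho(k)=\sum_mP_{b_m}(k-k_m),\qquad \mathcal B=\sum_mb_m,\qquad \mathcal P[\rho]=\pi\int\rho\,(1-K)\rho .$$
The rule for $T_s$ only moves atoms to the right, so (10) holds on the half-line. Consequently
$$\langle Q[f]\rangle=\int f\rho\tag{18}$$
exactly.

The norm is known as well. For Hall-Littlewood polynomials $\mathsf P_\lambda$ in $M$ variables, the Kirillov-Noumi-Warnaar identity [12] reads
$$\sum_\lambda\prod_{i\ge0}\prod_{j=1}^{m_i}(1-\tau^j)\,\mathsf P_\lambda(u;\tau)\mathsf P_\lambda(v;\tau)=\frac{\prod_{i,j}(1-\tau u_iv_j)}{\Delta(u)\Delta(v)}\det\frac{1-\tau}{(1-u_iv_j)(1-\tau u_iv_j)}.$$
Here $\lambda$ runs over partitions with $M$ nonnegative parts, $m_i$ is the multiplicity of the part $i$, and $\Delta$ is the Vandermonde product.

Put $u=e^{-\epsilon z}$, $v=e^{-\epsilon\bar z}$ and $\tau=e^{-\epsilon c}$, and multiply by $\epsilon^M(1-\tau)^{-M}$. As $\epsilon\to0$, the left side is an exponentially dominated Riemann sum for $\|\psi_z\|^2$, in which repeated parts are negligible. The right side becomes a determinant of the kind found by Gaudin [13]. Dividing out a Cauchy determinant leaves
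$$\|\psi_z\|^2=c^{-M}D\prod_{m,m'}\Big(1+\frac c{z_m+\bar z_{m'}}\Big),\qquad D=\det\big[\Pi(1-e^{-cy})\Pi\big].\tag{19}$$
Here $\Pi$ projects $L^2(0,\infty)$ onto the span of the functions $e^{-z_my}$, and the determinant is taken on that span.

This span is invariant under $g(y)\mapsto g(y+a)$ for $a>0$. Hence $\Pi(y,y)\le\Pi(0,0)=2\,{\rm Re\,tr}(-\Pi\partial_y\Pi)=2\mathcal B$. Jensen's inequality then gives
$$0\le-\ln D\le-2\mathcal B\int_0^\infty\ln(1-e^{-cy})\,dy=\frac{\pi^2\mathcal B}{3c}.$$

Adding a common $\beta$ to all $b_m$ multiplies $\psi_z$ by $e^{-\beta\sum x_j}$. Differentiating (19) therefore yields $\langle\sum x_j\rangle=\mathcal P[\rho]-\frac12\partial_\beta\ln D$. By the mean value theorem there is a shift $\beta\in[1/R,2/R]$ after which
$$\Big\langle\sum_jx_j\Big\rangle\le\mathcal P[\rho]+CR\,\mathcal B/c .\tag{20}$$

We next choose the $z_m$ so that $\rho$ approximates the hydrostatic rapidity distribution
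$$\rho_*(k)=\frac1{2\pi}\int_0^RZ_{\mu-V(x)}(k)\,dx .$$
This function is even, decreasing in $|k|$, supported in $[-q,q]$ and at most $C\kappa R$. Its integral is $N/2$.

Let $d_j=2^j\sqrt{R/q}$. The binary expansion of $\lfloor\rho_*/d_0\rfloor$ gives $\rho_*=\sum_jd_j\mathbf 1_{I_j}$, up to a remainder in $[0,d_0)$ whose squared $L^2$ norm is at most $2R$. There are $O(L)$ levels $j$, and $I_j$ is a union of $O(\kappa R/d_j)$ intervals. Place one rapidity at the midpoint of each lattice cell $[l/d_j,(l+1)/d_j]$ contained in $I_j$, and give it the width $b=L/d_j$. Call the union of these cells $I_j'$.

By Poisson summation, a complete lattice of such Lorentzians sums to $d_j[1+O(e^{-2\pi L})]$. Partial sums are comparable to integrals, because $b\ge1/d_j$. Level $j$ therefore reproduces $d_j\mathbf 1_{I_j'}$ up to
$$Cd_j\Big[e^{-2\pi L}\mathbf 1_{I_j'}+\frac b{b+{\rm dist}(k,\partial I_j')}\Big].$$
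Including the omitted partial cells, its squared $L^2$ error is $O(\kappa RL)$. Its contribution to $\mathcal B$ is at most $2qL$.

At this point $M'$ atoms are missing, with $0\le M'\lesssim\kappa\sqrt{qR}$. Space their rapidities evenly over $[-q,q]$ and give them the width $q/M'$. They add $O(M'/q)$ to $\rho$ pointwise, with squared norm $O(\kappa^2R)$. Any coincidences among the $z_m$ are removed by an arbitrarily small displacement.

Finally apply the shift $\beta$ of (20), which convolves $\rho$ with $P_\beta$. By Plancherel's theorem, $\|P_\beta*\rho_*-\rho_*\|_2^2\lesssim\beta\,{\rm TV}(\rho_*)^2\lesssim\kappa^2R$. Altogether $|k_m|\le q$, $b_m\ge1/R$, and
$$\|\rho-\rho_*\|_2^2\lesssim\kappa^2RL^3,\qquad\|\rho\|_\infty\lesssim\kappa R,\qquad \frac MR\le\mathcal B\lesssim q(\kappa+L^2).\tag{21}$$

To use (14) in this state we need to control the density near the origin. Let $a=C_2\kappa^2L/q$ and $X=\sup_{r\ge a}\langle N_{(0,r)}\rangle/r$. Take $A=(-a,y)$ in (14). The window of radius $r_i$ around $-a$ contains on average at most $Xr_i$ atoms. With (18) we obtain
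$$\langle N_{(y,\infty)}\rangle\ge\int\tilde f_t\rho-(y+a)n(t)-C\kappa L\Big(1+\frac Xc\Big)-C\kappa\sum_i\frac{\langle N_{[y-r_i,y+r_i]}\rangle}{cr_i}.\tag{22}$$

First take $t=C_1\mu$ and average over $y\in(r,2r)$, where $r\ge a$. The average of $\langle N_{[y-r_i,y+r_i]}\rangle$ is at most $6Xr_i$. The function $1-f_t$ is $O(\kappa)$ and vanishes for $|k|\le2q$, so $\int(1-\tilde f_t)\rho\lesssim\kappa\mathcal B/q$. Hence
$$\langle N_{(0,r)}\rangle\lesssim\kappa^2L^2+\kappa qr+\kappa L(1+X/c).$$
Divide by $r$ and take the supremum. Since $\kappa L/ca\le1/C_2$, a large $C_2$ lets us absorb the term in $X$. This gives $X\lesssim\kappa qL$.

We can now estimate the potential energy. Let $F=C_3\mu/R$ with $C_3\ge\alpha$. Let $V_1=V$ for $|x|\le R$, and $V_1=\mu+F(|x|-R)$ beyond. For $x>0$,
$$V_1(x)\le Fx-\int_0^R[F-V'(y)]\,\mathbf 1_{x>y}\,dy .$$
The weight $F-V'$ is nonnegative. So the exact first moment (20) and the *lower* bounds (22) combine to give an upper bound.

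Use (22) with $t=\mu-V(y)$. By (16) and the bound on $X$, its error terms, including $a\,n(t)$, integrate to $O(\kappa^3L^2R)$. To collect the main terms, put
$$G=\int_0^Rf_{\mu-V(y)}\,dy=2\pi(1-K)\rho_* .$$
Since $K$ is symmetric and $f_t=1$ on the sea, $\int Z_tf_{t'}=2\pi n(\min(t,t'))$. We therefore have the identities
$$\mathcal P[\rho_*]=\int_0^Ry\,n(\mu-V)\,dy,\qquad \mathcal P[\rho]-\int G\rho=\mathcal P[\rho-\rho_*]-\mathcal P[\rho_*],$$
$$\int_0^RV'f_{\mu-V}\,dy=\Phi_\mu,\qquad\int_0^RV'\,y\,n(\mu-V)\,dy=\int_0^Rp(\mu-V)\,dy .$$
They give
$$\Big\langle\sum_jV_1(x_j)\Big\rangle\le\int\tilde\Phi_\mu\rho-\int_0^Rp(\mu-V)+F\mathcal P[\rho-\rho_*]+F\int(G-\tilde G)\rho+C\kappa^3\mu L^2 .$$

By (21), the third term is at most $\pi F\|\rho-\rho_*\|_2^2\lesssim\kappa^2\mu L^3$. The fourth is $O(\kappa^2\mu)$, because $\|G-\tilde G\|_1\lesssim{\rm TV}(G)/\ell\lesssim\kappa$.

For the first term, use $|\Phi_\mu(k)-\Phi_\mu(k_m)|\lesssim\kappa q\min(|k-k_m|,q)$ and $\Phi_\mu(k_m)=\mu-k_m^2$. Averaging over the kernels $\theta_\ell*P_{b_m}$ gives
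$$\int\tilde\Phi_\mu\rho\le\sum_m(\mu-k_m^2)+C\kappa q\,\mathcal BL .$$

The state must vanish at the origin before the two halves can be joined, so we multiply it by $x_1$. In the distribution $|\psi_z|^2$, the coordinate $x_1$ is exponential with rate $2\mathcal B$ and independent of the gaps. Integrating by parts with the eigenvalue equation, the $H_0$-energy of the normalized state $x_1\psi_z$ is exactly
$$\sum_m(k_m^2-b_m^2)+\langle x_1^2\rangle^{-1}=\sum_m(k_m^2-b_m^2)+2\mathcal B^2 .$$
The new distribution is the old one translated by an independent random distance of mean $1/\mathcal B$. The potential energy therefore rises by at most $FM/\mathcal B\le FR$.

The terms $\sum k_m^2$ cancel between the kinetic and potential energies. Adding the two halves and using (21), we obtain a state $\Psi$ of exactly $N$ atoms with
$$\Big\langle H_0+\sum_jV_1(x_j)\Big\rangle_\Psi\le E_{\rm hyd}+C\kappa^3\mu L^4 .\tag{23}$$

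It remains to return from $V_1$ to $V$, which may be larger far from the cloud. Choose $\chi^2+\bar\chi^2=1$, with $\chi=1$ for $|x|\le2R$, $\chi=0$ for $|x|\ge3R$, and derivatives $O(1/R)$. Split $\Psi$ into the pieces
$$\Psi_S=\prod_{j\in S}\chi(x_j)\prod_{j\notin S}\bar\chi(x_j)\,\Psi .$$
By the standard localization formula, their energies sum to at most the left side of (23) plus $CN/R^2\lesssim\kappa\mu$.

In $\Psi_S$, the atoms in $S$ see $V_1\ge V$, and the others see $V_1\ge C_3\mu$. Its energy per unit norm is thus at least $E^D_{|S|}+C_3\mu(N-|S|)$. Here $E^D$ is the ground-state energy in the potential $V$ with hard walls at $\pm3R$.

On the other hand, placing $N-|S|$ atoms in $(3R,4R)$ and using (8) gives $E_N\le E^D_{|S|}+C_4\mu(N-|S|)$, with $C_4$ independent of $C_3$. Choosing $C_3\ge C_4$ completes the proof of (3).

To obtain (5), apply (17) to the true ground state, with
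$$U=V+\delta\,[1\pm h(x/R)],\qquad\nu=\mu+\delta,\qquad0<\delta\le\mu/2 .$$
Then $U\ge0$, and $U<\nu$ only where $x^2<3R^2$, so that $|h|\le4$ there. By convexity, the remainder in the first-order expansion of $\int p(\mu-V\mp\delta h)$ is bounded by the second difference of $\int p(\mu-V)$ in $\mu$ with step $4\delta$. By (6), this is $O(\delta^2\kappa^3R/q)$. Subtracting the upper bound in (3) gives
$$\left|\int h(x/R)\,[n_N-n(\mu-V)]\,dx\right|\lesssim\frac{\kappa^3\mu L^4}\delta+\frac{\delta\kappa^3R}q .$$
The choice $\delta=\mu L^2/\sqrt{qR}$ is admissible when the right side of (5) is at most one, with $C$ large enough. It yields (5).

We close by listing what these bounds do and do not establish.

- **(a)** For bounded $\eta$, which includes the Tonks-Girardeau regime and the whole crossover $0.1\lesssim\eta\lesssim10$ of Ref. [3], the hydrostatic energy per atom is correct to within $\hbar\omega_z$ times a power of $\ln N$.
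- **(b)** In the same range, the density profile and the mean square cloud radius converge at the rate $N^{-1/2}\ln^2N$.
- **(c)** Only a bound on the force is required, so traps with kinks or flat bottoms are covered by (3). The lower bound (17) also allows any number of wells.
- **(d)** The bounds weaken as $\eta\to\infty$. They show that the relative energy error vanishes when $(1+\eta)^{3/2}\ln^4N\ll N$, and they are not uniform up to the ideal gas.
- **(e)** We have not computed $C$, and we do not claim that the logarithms are necessary. In a smooth trap at fixed $\eta$ the true error may be smaller. No bound uniform in the coupling can be smaller than $N\hbar\omega_z/2$, which is the exact error as $c\to0$.

**References**

[1] E. H. Lieb and W. Liniger, Phys. Rev. **130**, 1605 (1963).

[2] C. N. Yang and C. P. Yang, J. Math. Phys. **10**, 1115 (1969); V. E. Korepin, N. M. Bogoliubov and A. G. Izergin, *Quantum Inverse Scattering Method and Correlation Functions* (Cambridge, 1993), Ch. I.

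[3] V. Dunjko, V. Lorent and M. Olshanii, Phys. Rev. Lett. **86**, 5413 (2001).

[4] T. Kinoshita, T. Wenger and D. S. Weiss, Science **305**, 1125 (2004).

[5] C. Menotti and S. Stringari, Phys. Rev. A **66**, 043610 (2002); K. V. Kheruntsyan *et al.*, Phys. Rev. A **71**, 053615 (2005); B. Doyon and T. Yoshimura, SciPost Phys. **2**, 014 (2017).

[6] E. H. Lieb, R. Seiringer and J. Yngvason, Commun. Math. Phys. **244**, 347 (2004).

[7] F. Riggio *et al.*, arXiv:2204.05658.

[8] M. Olshanii, Phys. Rev. Lett. **81**, 938 (1998).

[9] T. Palmai and R. M. Konik, arXiv:1710.11289.

[10] E. Gutkin and B. Sutherland, Proc. Natl. Acad. Sci. USA **76**, 6057 (1979); E. Emsiz, E. M. Opdam and J. V. Stokman, Commun. Math. Phys. **264**, 191 (2006); B. Vlaar, arXiv:1207.0723.

[11] T. C. Dorlas, Commun. Math. Phys. **154**, 347 (1993).

[12] S. O. Warnaar, Compos. Math. **144**, 271 (2008); stated and proved as Theorem 2 in D. Betea and M. Wheeler, arXiv:1402.0229.

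[13] M. Gaudin, J. Math. Phys. **12**, 1674 (1971).
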